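\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand\mc{\mathcal}
\newcommand\mf{\mathfrak}
\newcommand\wt{\widetilde}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\supp}{supp}

\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]

\title{Root polytopes and zero-sum sequences of roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Phi$ be an irreducible root system with Coxeter number $h$. We prove that a sequence of roots with sum zero and no vanishing proper subsum has at most $h$ terms. For $\Phi$ simply laced, we find all such sequences with $h$ terms, and we show that the lengths of the cancellation-free partitions of a vector into roots fill an interval, whose ends are given by the root polytope and by the height. We obtain sharp degree bounds for torus invariants and a sharp nilpotency bound for graded Lie rings.
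\end{abstract}

\maketitle

{\it Keywords:} Root system; Root polytope; Coxeter number; Davenport constant; Torus invariant; Graded Lie ring

\section{Introduction}

Let $\Phi$ be an irreducible reduced crystallographic root system, with root lattice $Q$, Weyl group $W$, and Coxeter number $h$. A \emph{partition} of $\nu\in Q$ is a finite multiset of roots, positive or negative, with sum $\nu$. We call it \emph{zero-sum-free} if no nonempty part of it has sum zero. The purpose of this paper is to determine how long such a partition can be.

The shortest partitions are governed by the root polytope $\mc P_\Phi$, the convex hull of $\Phi$. Cellini and Marietti \cite{CM} describe its faces and its defining inequalities uniformly, and Chiriv\`i \cite{Ch} uses their description to study the least number $|\nu|$ of roots with sum $\nu$. The opposite extreme is tied to the \emph{minimal zero-sum sequences} of roots, that is, the nonempty partitions of $0$ none of whose nonempty proper parts has sum zero. In additive combinatorics, their maximal length is called the \emph{Davenport constant} \cite{GH}. In Lie theory they are known as \emph{basic cycles}, and they index generators of the centralizer of a Cartan subalgebra in the enveloping algebra. Their structure is the subject of a conjecture of Dixmier, and was studied by van den Hombergh \cite{vdH} and, for the four classical series, by Britten and Lemire \cite{BL}.

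Each basis $\Pi=\{\alpha_1,\dots,\alpha_n\}$ of $\Phi$ provides a minimal zero-sum sequence. If $\theta=\sum m_i\alpha_i$ is the highest root, we take $-\theta$ once and each $\alpha_i$ exactly $m_i$ times. We call this the \emph{null sequence} of $\Pi$; its length is $h$. Our first result is that no sequence is longer (see Theorems \ref{davenport} and \ref{extremal}).

\begin{thm*}
The Davenport constant of $\Phi$ is $h$. If $\Phi$ is simply laced, the minimal zero-sum sequences of length $h$ are exactly the null sequences of the bases of $\Phi$. Their number is $|W|/f$, where $f$ is the index of connection.
\end{thm*}

If all the terms but one are positive for some basis, the bound follows at once by taking heights. In general there is no such basis (Example \ref{flower}), and we count something else: the ways of splitting a sequence into two parts whose sums are roots. Each new term produces a new splitting, while a root has only $h-2$ decompositions as a sum of two roots. This argument is developed in Section 3 and applied in Section 4.

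In Section 5 we pass to an arbitrary vector $\nu$. We denote by $\nu^+$ its dominant conjugate, and by $c_i(\nu^+)$ the coefficient of $\alpha_i$ in $\nu^+$. The following statement combines Proposition \ref{shortest} with Theorems \ref{height} and \ref{interval}.

\begin{thm*}
Let $\Phi$ be simply laced and $0\ne\nu\in Q$. Then $\nu$ has a zero-sum-free partition of length $k$ if and only if
$$\max_i\frac{c_i(\nu^+)}{m_i}\ \le\ k\ \le\ \sum_i c_i(\nu^+).$$
\end{thm*}

The left inequality says that $\nu\in k\mc P_\Phi$ and is known. The new content is the right one.

Section 6 contains the algebraic consequences. Let $\mf g$ be a complex simple Lie algebra with root system $\Phi$, and $T$ the maximal torus of its adjoint group $G$. Classically, $S(\mf g)^G$ is generated in degree at most $h$, and by Kostant \cite{K} the covariants of highest weight $\lambda$ are generated in degree at most the height of $\lambda$. We show that the same bounds hold for the much larger algebra $S(\mf g)^T$ (Corollary \ref{invariants}). The general bound for tori in \cite{W} is in terms of the volume of the weight polytope, which for $\mc P_\Phi$ is exponential in the rank, after normalization.

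\begin{cor*}
The algebra $S(\mf g)^T$ is generated in degree at most $h$. If $\Phi$ is simply laced, the weight space $S(\mf g)_\nu$ is generated over $S(\mf g)^T$ in degree at most $\hgt(\nu^+)$. Both bounds are sharp.
\end{cor*}

Finally, we apply the same count to Lie brackets (Theorem \ref{engel}). This gives the exact nilpotency class in one instance of the problem, going back to Jacobson \cite{J} and Higman \cite{Hi}, of graded Lie rings with no component of degree zero.

\begin{thm*}
Let $\Phi$ be simply laced, and let $L$ be a $Q$-graded Lie ring with $L_\gamma=0$ for all $\gamma\notin\Phi$. Then $L$ is nilpotent of class at most $h-1$, and this bound is sharp.
\end{thm*}

We point out the limits of these results. The proofs are elementary, and they do not classify the basic cycles of length less than $h$. The second theorem is false without the simply laced hypothesis (Remark \ref{false}), and we do not know whether the third one is. We claim no novelty for the value of the Davenport constant in the classical types, where it can be obtained in coordinates. We have not been able to consult the full texts of \cite{vdH} and \cite{BL}, so we cannot exclude that this value is recorded there for other types too.

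\section{Preliminaries}

This section sets up the notation and lists the known facts that we need. Our references for root systems and Lie algebras are \cite{Bou}, \cite{H}, and \cite{Kac}. When $\Phi$ is simply laced, we normalize the scalar product so that $(\alpha,\alpha)=2$ for all roots.

\smallskip
{\renewcommand{\arraystretch}{1.2}
$\begin{array}{@{}l@{\qquad}l}
\Pi=\{\alpha_1,\dots,\alpha_n\} & \text{a basis of $\Phi$},\\
\Phi^+ & \text{the corresponding set of positive roots},\\
c_i(\nu) & \text{the coefficient of $\alpha_i$ in $\nu$},\\
\hgt(\nu) & =\sum_i c_i(\nu),\text{ the height of $\nu$},\\
\theta & \text{the highest root, with } m_i=c_i(\theta),\\
h & =\hgt(\theta)+1,\text{ the Coxeter number},\\
f & \text{the index of $Q$ in the weight lattice},\\
s_\alpha & \text{the reflection associated with $\alpha$},\\
\nu^+ & \text{the dominant element of $W\nu$},\\
|\nu| & \text{the least number of roots with sum $\nu$}.
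\end{array}$}
\smallskip

By a \emph{sequence} we mean a finite multiset $S$ of roots. We write $|S|$ for its length, $\Sigma S$ for its sum, and $\supp(S)$ for the set of roots occurring in it. If $\beta$ occurs in $S$, then $S-\beta$ is obtained by deleting one copy of $\beta$. A \emph{subsum} of $S$ is the sum of a nonempty subsequence, so $S$ is zero-sum-free when $0$ is not a subsum.

A set of roots is \emph{obtuse} if $(\alpha,\beta)\le0$ for any two distinct elements $\alpha,\beta$. It is \emph{connected} if it is not the union of two nonempty, mutually orthogonal subsets.

\begin{pro}[\cite{Bou}, Ch.~VI, \S1]\label{standard}
If $\alpha,\beta\in\Phi$ and $(\alpha,\beta)<0$, then $\alpha+\beta\in\Phi\cup\{0\}$. If $\Phi$ is simply laced, we also have the following.
\begin{enumerate}
\item $(\alpha,\beta)\in\{-1,0,1\}$ unless $\beta=\pm\alpha$, and $\alpha+\beta\in\Phi$ if and only if $(\alpha,\beta)=-1$.
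\item Every nonzero $\nu\in Q$ satisfies $(\nu,\nu)\ge2$.
\item For each $\nu\in\Phi$, exactly $2h-4$ roots $\gamma$ satisfy $(\gamma,\nu)=1$.
\item For each $\nu\in Q$, we have $\sum_{\alpha\in\Phi^+}|(\alpha,\nu)|=2\hgt(\nu^+)$.
\end{enumerate}
\end{pro}

\begin{pro}[\cite{Kac}, Ch.~4; \cite{Bou}, Ch.~VI, \S2]\label{affine}
Let $\Phi$ be simply laced and let $\Psi\subseteq\Phi$ be obtuse and connected. Assume that $\sum_{\alpha\in\Psi}k_\alpha\alpha=0$, where the $k_\alpha$ are nonnegative integers, not all zero. Then:
\begin{enumerate}
\item all the $k_\alpha$ are positive;
\item the sequence with multiplicities $k_\alpha$ is a union of copies of the null sequence of a basis of an irreducible subsystem of $\Phi$.
\end{enumerate}
Moreover, each null sequence of $\Phi$ comes from exactly $f$ bases, obtained by deleting from its support one root of multiplicity $1$.
\end{pro}

The other root systems arise from the simply laced ones by folding (see \cite{Kac}, \S7.9).

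\begin{pro}\label{folding}
Let $\Phi$ be not simply laced. There exist an irreducible simply laced root system $\wt\Phi$, with the same Coxeter number, and an automorphism $\sigma$ of $\wt\Phi$, such that $\Phi=\pi(\wt\Phi)$, where $\pi$ is the orthogonal projection onto the fixed space of $\sigma$. For $\Phi=B_n,C_n,F_4,G_2$, one takes $\wt\Phi=D_{n+1},A_{2n-1},E_6,D_4$, respectively.
\end{pro}

The function $\nu\mapsto|\nu|$ is the subject of \cite{Ch}. We include a short derivation of the formula that we use.

\begin{pro}\label{shortest}
For $\nu\in Q$ and a positive integer $k$, the following are equivalent:
\begin{enumerate}
\item $|\nu|\le k$;
\item $\nu\in k\mc P_\Phi$;
\item $c_i(\nu^+)\le km_i$ for all $i$.
\end{enumerate}
\end{pro}

\begin{proof}
Since $\mc P_\Phi$ is convex and contains $0$, (1) implies (2). Since $\mc P_\Phi$ is $W$-stable and satisfies the inequalities $c_i\le m_i$ (see \cite{CM}), (2) implies (3). If (3) holds, then $\nu$ is a weight of the irreducible module of highest weight $k\theta$, by \cite[21.3]{H}. This module occurs in $\mf g^{\otimes k}$, and (1) follows.
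\end{proof}

\section{Sequences whose sum is a root}

Throughout this section, $\Phi$ is simply laced, and $S$ is a zero-sum-free sequence whose sum $\nu$ is a root.

\begin{defi}
We set
$$\Gamma(S):=\{\gamma\in\Phi\mid(\gamma,\nu)=1\text{ and $\gamma$ is a subsum of $S$}\}.$$
We say that a term $\beta$ of $S$ is \emph{removable} if $(\beta,\nu)=1$.
\end{defi}

Passing to the complementary subsequence, we see that $\Gamma(S)$ is stable under $\gamma\mapsto\nu-\gamma$. Thus $\Gamma(S)$ records the decompositions of $\nu$ into two roots that come from a splitting of $S$. The next lemma is the basic step of the paper.

\begin{lem}\label{step}
Assume $|S|\ge2$.
\begin{enumerate}
\item Every term $\beta$ of $S$ satisfies $(\beta,\nu)\le1$. At least two terms, counted with multiplicity, are removable.
\item Let $\beta$ be removable. Then $S-\beta$ is zero-sum-free, its sum $\nu':=\nu-\beta$ is a root, and
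$$\Gamma(S)\ \supseteq\ s_\beta\big(\Gamma(S-\beta)\big)\ \sqcup\ \{\beta,\nu'\},$$
where the union is disjoint and $\beta\ne\nu'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\nu$ were a term of $S$, the other terms would have sum zero. Hence $(\beta,\nu)\le1$ for all terms $\beta$. These numbers add up to $(\nu,\nu)=2$, so at least two of them equal $1$.

(2) We have $\nu'=s_\beta(\nu)\in\Phi$ and $(\nu',\beta)=-1$. In particular $\nu'\ne\beta$. It is clear that $\beta,\nu'\in\Gamma(S)$.

Let $\gamma\in\Gamma(S-\beta)$ and $\gamma':=\nu'-\gamma$. Both are subsums of $S-\beta$, so neither is equal to $-\beta$, because $S$ is zero-sum-free. Therefore $(\gamma,\beta)\ge-1$ and $(\gamma',\beta)\ge-1$. These two integers have sum $-1$, whence
\begin{equation}\label{zeroone}
(\gamma,\beta)\in\{-1,0\}.
\end{equation}
It follows that $s_\beta(\gamma)$ is either $\gamma+\beta$ or $\gamma$, and so it is a subsum of $S$. Moreover $(s_\beta(\gamma),\nu)=(\gamma,\nu')=1$. Thus $s_\beta(\gamma)\in\Gamma(S)$.

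Finally, $s_\beta(\beta)=-\beta$ and $s_\beta(\nu')=\nu$ have scalar products $-2$ and $1$ with $\beta$. By \eqref{zeroone}, neither belongs to $\Gamma(S-\beta)$. Hence the union is disjoint.
\end{proof}

\begin{pro}\label{count}
We have
$$2|S|-2\ \le\ |\Gamma(S)|\ \le\ 2h-4.$$
In particular, $|S|\le h-1$.
\end{pro}

\begin{proof}
The first inequality is trivial for $|S|=1$, and follows in general by induction from Lemma \ref{step}. The second one is Proposition \ref{standard}(3).
\end{proof}

We say that $S$ is \emph{tight} if $|\Gamma(S)|=2|S|-2$. Tight sequences have a very restricted shape.

\begin{pro}\label{tight}
If $S$ is tight, then $\supp(S)$ is obtuse.
\end{pro}

\begin{proof}
We use induction on $|S|$, the case $|S|=1$ being trivial. Let $|S|\ge2$. By Lemma \ref{step} and Proposition \ref{count}, for every removable $\beta$ the sequence $S-\beta$ is tight, and
\begin{equation}\label{equality}
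\Gamma(S)=s_\beta\big(\Gamma(S-\beta)\big)\sqcup\{\beta,\nu-\beta\}.
\end{equation}
By induction, $\supp(S-\beta)$ is obtuse.

Suppose that $\beta,\beta'\in\supp(S)$ satisfy $(\beta,\beta')=1$. Then deleting any removable term must eliminate $\beta$ or $\beta'$ from the support. Hence each removable term is $\beta$ or $\beta'$, and occurs only once in $S$. By Lemma \ref{step}(1), both $\beta$ and $\beta'$ are removable. Set $S_0:=S-\beta-\beta'$. The scalar products of the terms of $S_0$ with $\nu$ are nonpositive and have sum $0$, so they all vanish.

Now $\beta'\in\Gamma(S)$ and $\beta'\ne\beta$. Also $\beta'\ne\nu-\beta$, since $(\nu-\beta,\beta)=-1$. By \eqref{equality}, the root $s_\beta(\beta')=\beta'-\beta$ is the sum of a subsequence $A$ of $S-\beta$. As $\beta'-\beta$ is orthogonal to $\nu$, the term $\beta'$ does not occur in $A$. Thus $\beta'-\beta$ is a subsum of $S_0$. By symmetry, so is $\beta-\beta'$. Adding these two expressions, we get a nontrivial relation with nonnegative integer coefficients among the roots of $\supp(S_0)$.

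The set $\supp(S-\beta)$ is obtuse. It is also connected: otherwise the root $\nu-\beta$ would be a sum of two orthogonal nonzero elements of $Q$, against Proposition \ref{standard}(2). This set contains $\beta'$, which does not appear in the relation just found. This contradicts Proposition \ref{affine}(1).
\end{proof}

\section{Minimal zero-sum sequences}

We can now compute the Davenport constant in all types.

\begin{thm}\label{davenport}
For every irreducible root system $\Phi$, the maximal length of a minimal zero-sum sequence of roots is $h$.
\end{thm}

\begin{proof}
The linear relations among $-\theta,\alpha_1,\dots,\alpha_n$ form a line, and $-\theta$ occurs only once in the null sequence of $\Pi$. So this sequence is a minimal zero-sum sequence, of length $h$.

Let $S$ be any minimal zero-sum sequence, and $m:=|S|$. If $\Phi$ is simply laced and $\beta$ is a term of $S$, then $S-\beta$ is zero-sum-free with sum $-\beta$. Proposition \ref{count} gives $m\le h$.

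Assume that $\Phi$ is not simply laced. We first order the terms $\beta_1,\dots,\beta_m$ of $S$ so that the partial sums $\nu_k:=\beta_1+\dots+\beta_k$ satisfy
$$\nu_k\in\Phi\quad\text{and}\quad(\nu_k,\beta_{k+1})<0\qquad(1\le k<m).$$
This is done step by step. If $\nu_k$ is a root, the remaining terms have sum $-\nu_k$, so one of them has negative scalar product with $\nu_k$, and we take it as $\beta_{k+1}$. Then $\nu_{k+1}\in\Phi\cup\{0\}$, and by minimality $\nu_{k+1}\neq0$ unless $k+1=m$.

Let $\wt\Phi$, $\sigma$, and $\pi$ be as in Proposition \ref{folding}. We construct $\wt\beta_1,\dots,\wt\beta_{m-1}\in\wt\Phi$ such that $\pi(\wt\beta_k)=\beta_k$ and all the partial sums $\wt\nu_k$ lie in $\wt\Phi$. Choose $\wt\beta_1$ arbitrarily above $\beta_1$. Given $\wt\nu_k$, with $k<m-1$, let $\eta\in\wt\Phi$ satisfy $\pi(\eta)=\beta_{k+1}$. Then $\beta_{k+1}$ is the average of the $\sigma$-orbit of $\eta$, and
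$$(\wt\nu_k,\beta_{k+1})=(\nu_k,\beta_{k+1})<0.$$
Hence some element $\wt\beta_{k+1}$ of this orbit has negative scalar product with $\wt\nu_k$. The sum $\wt\nu_k+\wt\beta_{k+1}$ projects to $\nu_{k+1}\ne0$, so it is a root.

The sequence $\wt\beta_1,\dots,\wt\beta_{m-1}$ is zero-sum-free, since its projection is, and its sum is a root of $\wt\Phi$. By Proposition \ref{count}, we get $m-1\le h-1$.
\end{proof}

\begin{thm}\label{extremal}
Let $\Phi$ be simply laced. The minimal zero-sum sequences of length $h$ are the null sequences of the bases of $\Phi$. They form a single $W$-orbit, of cardinality $|W|/f$.
\end{thm}

\begin{proof}
Type $A_1$ is trivial, so we assume $h\ge3$. Let $S$ be a minimal zero-sum sequence of length $h$. For each term $\beta$, the sequence $S-\beta$ has length $h-1$, hence it is tight by Proposition \ref{count}. Its support is obtuse by Proposition \ref{tight}. Any two terms of $S$ lie in some $S-\beta$, so $\supp(S)$ is obtuse. It is also connected, since two mutually orthogonal parts of $S$ would each have sum zero.

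By Proposition \ref{affine} and the minimality of $S$, we see that $S$ is the null sequence of a basis of an irreducible subsystem $\Phi'\subseteq\Phi$. The Coxeter number of $\Phi'$ is $|S|=h$. Applying Proposition \ref{standard}(3) to both $\Phi'$ and $\Phi$, we find that $\Phi'$ contains every root of $\Phi$ that is not orthogonal to $\Phi'$. Since $\Phi$ is irreducible, $\Phi'=\Phi$.

The group $W$ acts simply transitively on the bases, and the last assertion of Proposition \ref{affine} gives the cardinality.
\end{proof}

The resulting numbers are listed in Table \ref{table}.

\begin{table}[ht]
\caption{The longest minimal zero-sum sequences}\label{table}
\centering
{\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ccccc}
type & $A_n$ & $D_n$ & $E_6$ & $E_7$ & $E_8$\\ \hline
length & $n+1$ & $2n-2$ & $12$ & $18$ & $30$\\
number & $n!$ & $2^{n-3}\,n!$ & $17280$ & $1451520$ & $696729600$
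\end{tabular}}
\end{table}

The following example shows why Theorem \ref{davenport} cannot be proved by comparing heights.

\begin{exa}\label{flower}
In type $D_6$, let $S$ consist of the nine roots
$$e_1+e_2,\quad e_1+e_3,\quad e_2+e_3,\qquad -e_i\pm e_{i+3}\quad(i=1,2,3).$$
Their sum is zero. A zero-sum subsequence contains either all or none of the four roots involving $e_i$, for each $i\le3$. It follows that $S$ is minimal.

Take a linear form $x$ vanishing on no root, nor on $e_1,e_2,e_3$. If $x(e_i)>0$, then $x$ is negative on one of the roots $-e_i\pm e_{i+3}$. If $x(e_i)<0$ and $x(e_j)<0$, then $x$ is negative on $e_i+e_j$. In every case, $x$ is negative on at least two terms. So $S$ has at least two negative terms for every basis. In particular, each $S-\beta$ is zero-sum-free but lies in no system of positive roots.
\end{exa}

\section{Lengths of zero-sum-free partitions}

In this section $\Phi$ is simply laced, except in Remark \ref{false}. We extend the bound of Proposition \ref{count} to sequences with an arbitrary sum. The idea is to cut the sequence into blocks whose sums are roots, and to build from the blocks a substitute for the set of positive roots.

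\begin{thm}\label{height}
If $S$ is a zero-sum-free sequence with sum $\nu$, then $|S|\le\hgt(\nu^+)$.
\end{thm}

\begin{proof}
We regard the terms of $S$ as distinct objects, even when they are equal as roots. Split $S$ into subsequences $S_1,\dots,S_r$, each having a root as its sum, with $r$ as small as possible. Such splittings exist, since the blocks may be single terms. Set $\delta_j:=\Sigma S_j$. For $i\ne j$ we have
\begin{equation}\label{acute}
(\delta_i,\delta_j)\ge0.
\end{equation}
Indeed, the value $-2$ would give a zero subsum, and the value $-1$ would allow us to merge two blocks.

Say that a nonempty subsequence $A$ is \emph{admissible} if $\Sigma A\in\Phi$ and $(\Sigma A,\delta_i)>0$ for every block $S_i$ that meets $A$. Let $\Delta\subseteq\Phi$ be the set of the sums of the admissible subsequences. We prove three properties of $\Delta$.

\smallskip
(a) \emph{$\Delta\cap-\Delta=\emptyset$.} Suppose that $A$ and $A'$ are admissible, with sums $\gamma$ and $-\gamma$. Then $A$ meets only blocks with $(\gamma,\delta_i)>0$, and $A'$ meets only blocks with $(\gamma,\delta_i)<0$. So $A$ and $A'$ are disjoint, and their union has sum zero, a contradiction.

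\smallskip
(b) \emph{If $\gamma\in\Delta$ and $(\gamma,\delta_j)<0$, then $(\gamma,\delta_j)=-1$ and $\gamma+\delta_j\in\Delta$.} Let $\gamma=\Sigma A$ with $A$ admissible. Then $A$ does not meet $S_j$, so $\gamma+\delta_j$ is the sum of $A\cup S_j$ and is nonzero. Hence $(\gamma,\delta_j)=-1$, and $\gamma+\delta_j$ is a root having scalar product $1$ with $\delta_j$. If $S_i$ meets $A$, then $(\gamma+\delta_j,\delta_i)\ge(\gamma,\delta_i)>0$ by \eqref{acute}. Thus $A\cup S_j$ is admissible.

\smallskip
(c) \emph{$\Delta$ contains $\delta_j$ and $\Gamma(S_j)$. If $\gamma\in\Gamma(S_j)$, then $\gamma-\delta_j\notin\Delta$.} The first assertion holds by definition. If $\gamma\in\Gamma(S_j)$, then $\delta_j-\gamma\in\Gamma(S_j)\subseteq\Delta$, and the second assertion follows from (a).

\smallskip
Fix $j$, and let $\Delta_c:=\{\gamma\in\Delta\mid(\gamma,\delta_j)=c\}$. We have $\Delta_2=\{\delta_j\}$ and $\Delta_{-2}=\emptyset$. By (b) and (c), the map $\gamma\mapsto\gamma+\delta_j$ injects $\Delta_{-1}$ into $\Delta_1\setminus\Gamma(S_j)$, and $\Gamma(S_j)\subseteq\Delta_1$. Using Proposition \ref{count}, we obtain
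$$\sum_{\gamma\in\Delta}(\gamma,\delta_j)=2+|\Delta_1|-|\Delta_{-1}|\ \ge\ 2+|\Gamma(S_j)|\ \ge\ 2|S_j|.$$
We add these inequalities over $j$. By (a) and Proposition \ref{standard}(4),
$$2|S|\ \le\ \sum_{\gamma\in\Delta}(\gamma,\nu)\ \le\ \sum_{\alpha\in\Phi^+}|(\alpha,\nu)|=2\hgt(\nu^+).\qedhere$$
\end{proof}

\begin{thm}\label{interval}
Let $0\ne\nu\in Q$. The lengths of the zero-sum-free partitions of $\nu$ are exactly the integers $k$ with $|\nu|\le k\le\hgt(\nu^+)$.
\end{thm}

\begin{proof}
The bounds hold by the definition of $|\nu|$ and by Theorem \ref{height}. For the converse, we may assume that $\nu$ is dominant. In a partition of length $|\nu|$, any two terms have nonnegative scalar product, since otherwise they could be merged or cancelled. Hence each term $\beta$ satisfies $(\beta,\nu)\ge2$, and so $\beta\in\Phi^+$.

A positive root that is not simple is a sum of two positive roots. By splitting one term at a time, we get partitions into positive roots of all the lengths from $|\nu|$ to $\hgt(\nu)$. All of them are zero-sum-free.
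\end{proof}

\begin{rem}\label{false}
Theorem \ref{height} fails in type $B_n$, for $n\ge2$. Take $-e_1$ once, $e_i-e_{i+1}$ twice for $1\le i\le n-2$, and each of $e_{n-1}\pm e_n$ once. The sum is the dominant root $e_1$, of height $n$, while the length is $2n-1$. The sequence is zero-sum-free, because its long roots form a linearly independent set whose integral span does not contain $e_1$.
\end{rem}

\section{Torus invariants and graded Lie rings}

Let $\mf h$ be the Lie algebra of $T$, and fix root vectors $e_\alpha\in\mf g$. For a sequence $S$, let $e^S\in S(\mf g)$ be the product of the root vectors of its terms. We denote by $S(\mf g)_\nu$ and $U(\mf g)_\nu$ the spaces of weight $\nu$, for the adjoint action, in the symmetric and in the enveloping algebra. In particular, $S(\mf g)_0=S(\mf g)^T$.

\begin{cor}\label{invariants}
\begin{enumerate}
\item The largest degree in a minimal system of homogeneous generators of the algebra $S(\mf g)^T$ is $h$. If $\Phi$ is simply laced, exactly $|W|/f$ generators have this degree.
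\item Let $\Phi$ be simply laced and $0\ne\nu\in Q$. The degrees in a minimal system of homogeneous generators of the $S(\mf g)^T$-module $S(\mf g)_\nu$ are exactly the integers from $|\nu|$ to $\hgt(\nu^+)$.
\item The algebra $U(\mf g)_0$ is generated by elements of degree at most $h$. If $\Phi$ is simply laced, $U(\mf g)_\nu$ is generated over it, on either side, by elements of degree at most $\hgt(\nu^+)$.
\end{enumerate}
\end{cor}

\begin{proof}
The space $S(\mf g)_\nu$ is a free $S(\mf h)$-module, with basis the monomials $e^S$ such that $\Sigma S=\nu$. Such a monomial is divisible by a nonconstant invariant monomial if and only if $S$ has a zero subsum.

Hence $S(\mf g)^T$ is minimally generated by a basis of $\mf h$ together with the $e^S$ for $S$ a minimal zero-sum sequence. For $\nu\ne0$, the module $S(\mf g)_\nu$ is minimally generated by the $e^S$ for $S$ a zero-sum-free partition of $\nu$. So (1) follows from Theorems \ref{davenport} and \ref{extremal}, and (2) from Theorem \ref{interval}.

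By the Poincar\'e--Birkhoff--Witt theorem, the graded space associated with $U(\mf g)_\nu$ is $S(\mf g)_\nu$. We get (3) by lifting the generators and using induction on the degree.
\end{proof}

We end the paper by repeating the argument of Lemma \ref{step} with brackets in place of subsums. No hypothesis on zero subsums is needed, because the vanishing of $L_0$ takes its place.

\begin{thm}\label{engel}
Let $\Phi$ be simply laced, and let $L=\bigoplus_{\gamma\in Q}L_\gamma$ be a graded Lie ring with $L_\gamma=0$ for all $\gamma\notin\Phi$. Then every bracket of $h$ elements of $L$ is zero.
\end{thm}

\begin{proof}
It suffices to consider left-normed brackets of homogeneous elements. Let $x_k\in L_{\beta_k}$ for $1\le k\le m$, and set
$$y_1:=x_1,\qquad y_{k+1}:=[y_k,x_{k+1}],\qquad \nu_k:=\beta_1+\dots+\beta_k.$$
We assume $y_m\ne0$ and prove that $m\le h-1$. All the $\beta_k$ and all the $\nu_k$ are roots, so $(\nu_k,\beta_{k+1})=-1$ for $k<m$. Define
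$$\Gamma_k:=\{\gamma\in Q\mid y_k=[a,b]\text{ for some }a\in L_\gamma,\ b\in L_{\nu_k-\gamma}\}.$$
If $\gamma\in\Gamma_k$, then $\gamma$ and $\nu_k-\gamma$ are roots, since $y_k\ne0$. Hence $(\gamma,\nu_k)=1$, and $|\Gamma_k|\le2h-4$ by Proposition \ref{standard}(3).

Fix $k<m$, and write $x=x_{k+1}$ and $\beta=\beta_{k+1}$. Let $\gamma\in\Gamma_k$ and $\gamma':=\nu_k-\gamma$, with $y_k=[a,b]$ as above. By the Jacobi identity,
$$0\ne y_{k+1}=[[a,x],b]+[a,[b,x]].$$
Therefore $\gamma+\beta$ or $\gamma'+\beta$ is a root, and one of the numbers $(\gamma,\beta)$, $(\gamma',\beta)$ equals $-1$. Their sum is $-1$, so the other one is $0$.

If $(\gamma,\beta)=-1$, then $[b,x]=0$, and $y_{k+1}=[[a,x],b]$. If $(\gamma,\beta)=0$, then $[a,x]=0$, and $y_{k+1}=[a,[b,x]]$. In both cases $s_\beta(\gamma)\in\Gamma_{k+1}$.

The distinct roots $\nu_k$ and $\beta$ also lie in $\Gamma_{k+1}$, since $y_{k+1}=[y_k,x]=[x,-y_k]$. They do not lie in $s_\beta(\Gamma_k)$, because $s_\beta(\nu_k)$ and $s_\beta(\beta)$ have scalar products $1$ and $-2$ with $\beta$. Thus $|\Gamma_{k+1}|\ge|\Gamma_k|+2$. We conclude that $2m-2\le|\Gamma_m|\le2h-4$.
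\end{proof}

The bound is attained by the nilradical of a Borel subalgebra of $\mf g$, whose nilpotency class is $\hgt(\theta)=h-1$. Applying the theorem to a quotient, we obtain the following.

\begin{cor}
Let $\Phi$ be simply laced, and let $L$ be a $Q$-graded Lie ring with $L_\gamma=0$ for all $\gamma\notin\Phi\cup\{0\}$. Then every bracket of $h$ elements of $L$ belongs to the ideal generated by $L_0$.
\end{cor}

\end{document}
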